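\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\en}{\mathcal{E}}
\newcommand{\inr}{\mathrm{Inr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ran}{\mathrm{Ran}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{A short proof and the optimal constant for an uncertainty principle on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the uncertainty principle of Lenz, Stollmann and Stolz for
Laplacians on weighted graphs in a few lines from the spectral
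theorem, with a better constant that is optimal. The accompanying
geometric bound for the Dirichlet Laplacian is obtained by summing
over paths, without decomposing the graph.
\end{abstract}

\section{Introduction}

A function of low energy varies slowly, so it should not be able to
avoid a set that comes close to every point of space. Quantitative
forms of this idea are called \emph{uncertainty principles}. For a
Laplacian $H$ with spectral projections $P_I=P_I(H)$ and a subset $D$
of the underlying space $X$ they read
\begin{equation}\label{UP}
P_I1_DP_I\ge\kappa P_I
\end{equation}
with some $\kappa>0$; that is, $\|1_Df\|^2\ge\kappa\|f\|^2$ for all
$f\in\ran(P_I)$. On graphs, such inequalities are used for random
Schr\"odinger operators \cite{EK,RM}, in sampling theory \cite{FP,Pes}
and in control theory \cite{MSST}. Some restriction on $I$ is
necessary there, because eigenfunctions may have finite support, see
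\cite{KLS}.

Lenz, Stollmann and Stolz \cite{LSS} proved \eqref{UP} for bounded
Laplacians on weighted graphs and relatively dense $D$, whenever
$E:=\max I$ lies below the bottom $\lambda_\Omega$ of the spectrum of
the Dirichlet Laplacian on $\Omega:=X\setminus D$. Their main result,
\cite[Theorem 5.1]{LSS}, provides the constant
\begin{equation}\label{old}
\kappa=\frac{(\lambda_\Omega-E)^2}{16\|H+1\|^2(\lambda_\Omega+1)^2}.
\end{equation}
The proof rests on a criterion from \cite{BLS}, which turns a lower
bound for $H+t1_D$ into \eqref{UP}. A Schur complement computation
gives a rate for the norm resolvent convergence of $H+t1_D$ as
$t\to\infty$, this rate is transferred to the bottom of the spectrum,
and the outcome is optimized in $t$. More elementary approaches to
uncertainty at low energies have recently been given by B\"ottcher,
Stollmann and Tautenhahn \cite{BST} and by Lenz and Stollmann
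\cite{LS26}. We return to them after Corollary \ref{cor-main}.

Our proof uses no coupling constant. Its idea is to exchange the roles
of the two projections: instead of showing that functions in
$\ran(P_I)$ cannot concentrate on $\Omega$, we show that functions
supported in $\Omega$ cannot concentrate at energies in $I$. This is
immediate, since their mean energy is at least $\lambda_\Omega$ and no
energy exceeds $\|H\|$. The two statements are equivalent, as
$1_\Omega P_I$ and its adjoint $P_I1_\Omega$ have the same norm. The
argument takes up the short Section \ref{angle} and yields \eqref{UP}
with
\begin{equation}\label{new}
\kappa=\frac{\lambda_\Omega-E}{\|H\|-E}.
\end{equation}
This is our Theorem \ref{main}. It has the same hypotheses and the
same energy range as \cite[Theorem 5.1]{LSS} and implies that result.

To express the energy range and $\kappa$ through the geometry, one
needs in addition the estimate
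\begin{equation}\label{geo}
\lambda_\Omega\ge\frac{1}{R\cdot\sup_{x\in X}\vol(B_R(x))},
\end{equation}
where $R$ is the inradius of $\Omega$. In \cite{LSS} it is deduced
from a Voronoi decomposition of the graph, constructed with Zorn's
lemma, and the generalization in \cite{LS19} uses such decompositions
of finite subgraphs. In Section \ref{Dirichlet} we join each vertex to
$D$ by a shortest path and let these paths overlap freely. All paths
through a given edge start in one ball of radius $R$, and this gives
\eqref{geo}. The technique is the canonical path method from the
theory of Markov chains \cite{DS,Sin}.

Section \ref{setup} fixes the notation. The main theorem and its
geometric corollary are stated in Section \ref{unique}; only the
corollary depends on Section \ref{Dirichlet}. In Section \ref{optimal}
we show that no constant depending only on $E$, $\lambda_\Omega$ and
$\|H\|$ is better than \eqref{new}. The proofs use no results from the
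literature other than the spectral theorem for bounded operators.

\section{The setting}\label{setup}

We work under the assumptions of \cite{LSS}. Thus $(X,b,m)$ consists
of
\begin{itemize}
\item a countable set $X$ of vertices,
\item a symmetric function $b:X\times X\to[0,\infty)$ vanishing on the
diagonal,
\item a function $m:X\to(0,\infty)$,
\end{itemize}
subject to the two conditions
\begin{itemize}
\item[(B)] $\delta:=\sup_{x\in X}\frac{1}{m(x)}\sum_{y\in X}b(x,y)<\infty$,
\item[(M)] $m_{\max}:=\sup_{x\in X}m(x)<\infty$.
\end{itemize}
We write $\vol(A):=\sum_{x\in A}m(x)$ for $A\subset X$, and
$\|f\|^2=\sum_{x}|f(x)|^2m(x)$ for $f\in\ell^2(X,m)$. By (B), the
energy
$$
\en(f):=\frac12\sum_{x,y\in X}b(x,y)|f(x)-f(y)|^2
$$
is at most $2\delta\|f\|^2$. Hence $\en(f)=\langle Hf,f\rangle$ for a
unique selfadjoint operator $H$ on $\ell^2(X,m)$, the
\emph{Laplacian}, and $0\le H\le2\delta$.

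An \emph{edge} is a set $\{x,y\}$ with $b(x,y)>0$, and its length is
$1/b(x,y)$. A \emph{path} is a sequence $\gamma=(x_0,\dots,x_k)$,
$k\ge0$, in which consecutive vertices form edges. Its length
$L(\gamma)$ is the sum of the lengths of these edges. Any two vertices
$x,y$ are assumed to be joined by a path, and $d(x,y)$ denotes the
infimum of the lengths of such paths. We write $U_r(x)$ and $B_r(x)$
for the open and closed balls with respect to $d$ and put
$$
\vol[r]:=\sup_{x\in X}\vol(B_r(x)).
$$

Throughout, $D\subset X$ is \emph{relatively dense}, meaning that
$X=\bigcup_{p\in D}B_r(p)$ for some $r>0$, and $\Omega:=X\setminus D$
is non-empty. Since $U_r(x)\subset\Omega$ if and only if
$r\le d(x,D)$, the \emph{inradius} of $\Omega$ is
$$
R:=\inr(\Omega):=\sup\{r>0\mid U_r(x)\subset\Omega\mbox{ for some }x\in\Omega\}
=\sup_{x\in\Omega}d(x,D)<\infty .
$$
The \emph{Dirichlet Laplacian} $H_\Omega$ is the compression of $H$ to
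the subspace of functions vanishing on $D$. Consequently,
\begin{equation}\label{var}
\lambda_\Omega:=\min\sigma(H_\Omega)
=\inf\{\en(f)\mid f=0\mbox{ on }D,\ \|f\|=1\}\le\|H\| .
\end{equation}

The following lemma is needed only for the geometric bound
\eqref{geo}. The counting in its proof is that of
\cite[Proposition 2.1]{LSS}.

\begin{lemma}\label{paths}
Every $x\in X$ is joined to $D$ by a path $\gamma_x$ of length
$d(x,D)\le R$ that uses no edge twice. Moreover, $\vol[R]<\infty$.
\end{lemma}

\begin{proof}
Put $K:=\delta m_{\max}$ and $r:=R+1$, so that $\sum_zb(y,z)\le K$ for
all $y$. A path of length at most $r$ has at most $rK$ edges, since
each edge has length at least $1/K$. Each of its edges has weight
$b\ge1/r$, and at most $rK$ such edges meet at any vertex. So the
number of paths of length at most $r$ starting at $x$ is bounded,
uniformly in $x$. These paths reach all of $B_R(x)$, whence
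$\vol[R]<\infty$ by (M). Some of them end in $D$, and a shortest one
among those is the required $\gamma_x$.
\end{proof}

\section{A lower bound for the Dirichlet Laplacian via paths}\label{Dirichlet}

Here is the geometric estimate, which is Theorem 3.12 of \cite{LSS}.

\begin{theorem}\label{Dir-low}
In the setting of Section \ref{setup},
$$
\lambda_\Omega\ge\frac{1}{R\cdot\vol[R]}>0 .
$$
\end{theorem}

\begin{proof}
Let $f\in\ell^2(X,m)$ vanish on $D$. For an edge $e=\{y,z\}$ put
$\en_e(f):=b(y,z)|f(y)-f(z)|^2$, so that $\en(f)=\sum_e\en_e(f)$.
Telescoping along $\gamma_x$ and the Cauchy--Schwarz inequality give
$$
|f(x)|^2\le L(\gamma_x)\sum_{e\in\gamma_x}\en_e(f)
\le R\sum_{e\in\gamma_x}\en_e(f)\qquad(x\in\Omega).
$$
If $\gamma_x$ uses $e=\{y,z\}$, then $d(x,y)\le L(\gamma_x)\le R$.
Hence $S_e:=\{x\in\Omega\mid e\in\gamma_x\}$ is contained in $B_R(y)$.
Multiplying by $m(x)$ and summing over $x\in\Omega$, we obtain
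$$
\|f\|^2\le R\sum_e\vol(S_e)\,\en_e(f)\le R\cdot\vol[R]\cdot\en(f).
$$
By \eqref{var}, this is the claim.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(a)] The estimate along one path is also used in \cite{LSS}, and
\cite{LS19} traces it to Beurling and Deny. Summing it over a family
of paths and bounding the load on each edge is the method of Diaconis
and Stroock \cite{DS} and Sinclair \cite{Sin}.
\item[(b)] It is noted in \cite{LSS} that one may restrict to balls
centered in $D$, or count only points of $\Omega$. Both refinements
follow here as well. Let $p\in D$ be the endpoint of $\gamma_y$. For
$x\in S_e$, splitting $\gamma_x$ at $y$ gives
$R\ge d(x,y)+d(y,D)\ge d(x,p)$. So $\vol[R]$ can be replaced by
$\sup_{p\in D}\vol(B_R(p)\cap\Omega)$.
\end{itemize}
\end{rem}

\section{An estimate for two projections}\label{angle}

This section contains the whole argument for the uncertainty
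principle. The graph plays no role in it.

\begin{prop}\label{two}
Let $H$ be a bounded selfadjoint operator and $Q$ an orthogonal
projection in a Hilbert space. Let $E<\lambda\le\Lambda$ be real
numbers with $H\le\Lambda$ and $QHQ\ge\lambda Q$, and let $P=P_I(H)$
for a Borel set $I\subset(-\infty,E]$. Then
$$
P(1-Q)P\ge\frac{\lambda-E}{\Lambda-E}\,P .
$$
\end{prop}

\begin{proof}
We have $(\Lambda-E)1_I(s)\le\Lambda-s$ for all $s\le\Lambda$, so
$(\Lambda-E)P\le\Lambda-H$ by the spectral theorem. Therefore
$$
(\Lambda-E)\,QPQ\le Q(\Lambda-H)Q\le(\Lambda-\lambda)\,Q .
$$
As $QPQ=(QP)(QP)^*$, it follows that
$\|QP\|^2=\|QPQ\|\le\frac{\Lambda-\lambda}{\Lambda-E}$. For $f=Pf$ we
conclude
\[
\langle(1-Q)f,f\rangle=\|f\|^2-\|QPf\|^2
\ge\frac{\lambda-E}{\Lambda-E}\,\|f\|^2 .\qedhere
\]
\end{proof}

\begin{rem}
Both ingredients are classical. The first step is Markov's inequality
for the spectral measures of $\Lambda-H$, a mirror image of Eckart's
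estimate \cite{Eck} for the overlap of a trial function with the
ground state. Phrasing uncertainty through the norm of a product of
two projections is standard in Fourier analysis \cite{AB,DoS} and has
been used on graphs in \cite{TBD}. Our contribution is to observe
that, taken together, they prove the theorem of \cite{LSS}.
\end{rem}

\section{The uncertainty principle for the Laplacian on graphs}\label{unique}

We now specialize to the graph Laplacian.

\begin{theorem}\label{main}
Let $(X,b,m)$, $D$ and $\Omega$ be as in Section \ref{setup}, and let
$I\subset\RR$ be a Borel set with $E:=\max I<\lambda_\Omega$. Then
\begin{equation}\label{mainineq}
P_I1_DP_I\ \ge\ \frac{\lambda_\Omega-E}{\|H\|-E}\,P_I
\ \ge\ \frac{(\lambda_\Omega-E)^2}{16\|H+1\|^2(\lambda_\Omega+1)^2}\,P_I .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{var}, Proposition \ref{two} applies with $Q=1_\Omega$,
$\lambda=\lambda_\Omega$ and $\Lambda=\|H\|$. This is the first
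inequality. For the second we may assume $E\ge0$, since otherwise
$P_I=0$. The number $\kappa=(\lambda_\Omega-E)/(\|H\|-E)$ lies in
$(0,1]$, so $\kappa\ge\kappa^2\ge(\lambda_\Omega-E)^2/\|H+1\|^2$,
which exceeds the last constant in \eqref{mainineq}.
\end{proof}

Together with Theorem \ref{Dir-low} we also recover, and improve,
\cite[Corollary 5.2]{LSS}.

\begin{corollary}\label{cor-main}
In the same setting, put
$\mu:=(\inr(\Omega)\cdot\vol[\inr(\Omega)])^{-1}>0$ and assume
$E=\max I<\mu$. Then
$$
P_I1_DP_I\ \ge\ \frac{\mu-E}{\|H\|-E}\,P_I
\ \ge\ \frac{(\mu-E)^2}{16\|H+1\|^4}\,P_I .
$$
\end{corollary}

\begin{proof}
Theorem \ref{Dir-low} gives $\mu\le\lambda_\Omega$, so the first
inequality follows from \eqref{mainineq}. The second follows as
before, using $\|H+1\|\ge1$.
\end{proof}

Let us compare this with earlier work. On the lattice $\ZZ^N$ with
unit weights, $\|H\|\le4N$ and $\mu$ is of order $R^{-N-1}$. For
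$0\le E\le\mu/2$ the corollary gives $\kappa\ge\mu/(8N)$, whereas the
constant of \cite[Corollary 5.2]{LSS} is of order $R^{-2N-2}$.

The authors of \cite{BST} point out that their technique applies to
graphs. Indeed, their Theorem 3.2, proved by a reduction to
$2\times2$ matrices, can replace the resolvent estimates of
\cite{LSS}. Taking $t1_D$ as the unperturbed operator and $H$ as the
perturbation, it gives $H+t1_D\ge t\lambda_\Omega/(t+2\|H\|)$. One
still has to pass from there to \eqref{UP} and to optimize in $t$. For
$E\ge0$ the result is $\kappa=(\sqrt{\lambda_\Omega}-\sqrt E)^2/(2\|H\|)$,
which again vanishes quadratically as $E\uparrow\lambda_\Omega$.
Proposition \ref{two} needs none of these three steps.

The method of \cite{LS26} patches together local Poincar\'e
inequalities, and on graphs it relies on the Voronoi decomposition
from \cite{LSS}. Its energy range is determined by a local Poincar\'e
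constant and the thickness of $D$ rather than by $\lambda_\Omega$. On
the other hand, both \cite{BST} and \cite{LS26} cover unbounded
operators, to which Proposition \ref{two} does not apply.

\begin{rem}
Positivity of $H$ was not used in Proposition \ref{two}. So the first
inequality in \eqref{mainineq} holds for $H+V$ with any bounded real
potential $V$, if $\|H\|$ is replaced by $\max\sigma(H+V)$ and $P_I$
and $\lambda_\Omega$ refer to $H+V$.
\end{rem}

\section{A closer look at the constant}\label{optimal}

Nothing in this section is needed for the proofs above. The first
example shows that \eqref{new} is the best constant that depends only
on $E$, $\lambda_\Omega$ and $\|H\|$.

\begin{example}[Optimality]
Let $0<E<\lambda<\Lambda$ be given. Choose $a\in(0,E)$ and put
$\theta:=(\lambda-a)/(\Lambda-a)\in(0,1)$. On $X=\{x,p,q\}$ let
$$
m(x)=1-\theta,\qquad m(p)=\theta,\qquad m(q)=\frac{a}{E-a},
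$$
$$
b(x,p)=(\Lambda-a)\theta(1-\theta),\qquad b(x,q)=a(1-\theta),\qquad
b(p,q)=a\theta ,
$$
and take $D=\{p,q\}$. The Laplacian acts by
\begin{align*}
Hf(x)&=(\Lambda-a)\theta\,(f(x)-f(p))+a\,(f(x)-f(q)),\\
Hf(p)&=(\Lambda-a)(1-\theta)(f(p)-f(x))+a\,(f(p)-f(q)),\\
Hf(q)&=(E-a)\bigl(f(q)-(1-\theta)f(x)-\theta f(p)\bigr).
\end{align*}
Listing values in the order $x,p,q$, the functions $(1,1,1)$,
$(a,a,a-E)$ and $(\theta,\theta-1,0)$ are eigenfunctions with
eigenvalues $0$, $E$ and $\Lambda$. Thus $\|H\|=\Lambda$, and
$\lambda_\Omega=(\Lambda-a)\theta+a=\lambda$. The function $f=(1,1,0)$
is a combination of the first two eigenfunctions, so it belongs to
$\ran(P_{[0,E]})$. It satisfies $\|f\|=1$ and
$$
\|1_Df\|^2=\theta\longrightarrow\frac{\lambda-E}{\Lambda-E}
\qquad\mbox{as }a\uparrow E .
$$
For $E=0$, take $a=0$ and omit the vertex $q$. The constant function
then gives equality in the first inequality of \eqref{mainineq}.
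\end{example}

The second example explains why the route through $H+t1_D$ leads to a
square in \eqref{old}.

\begin{example}[The loss in the coupling method]
With $\lambda_t:=\min\sigma(H+t1_D)$, $t>0$, the criterion of
\cite{BLS} yields the constant $(\lambda_t-E)/t$. This constant works
for every $f$ with $\en(f)\le E\|f\|^2$, whether or not
$f\in\ran(P_I)$, because
$$
\lambda_t\|f\|^2\le\en(f)+t\|1_Df\|^2\le E\|f\|^2+t\|1_Df\|^2 .
$$
Now let $X=\{x,p\}$, $b(x,p)=1$, $m\equiv1$ and $D=\{p\}$, so that
$\lambda_\Omega=1$ and $\|H\|=2$. For $0\le E<1$ the function
$f=(1,1-E)$ has $\|f\|\ge1$, $\en(f)=E^2\le E\|f\|^2$ and
$\|1_Df\|^2=(1-E)^2$. Hence $(\lambda_t-E)/t\le(1-E)^2$ for all $t>0$,
while Theorem \ref{main} gives $(1-E)/(2-E)$. So even exact knowledge
of $\lambda_t$ would not produce a constant linear in
$\lambda_\Omega-E$.
\end{example}

\end{document}
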